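\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\zet}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\haus}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[Regularity of the inverse and the area condition]
{Weak regularity of the inverse in every dimension and the role of the area condition}
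\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a homeomorphism of a domain in $\rn$, $n\geq 3$, which belongs to $W^{1,n-2}_{\loc}$, or to $BV_{\loc}$ if $n=3$. We show that an entry of $Df^{-1}$ is a finite measure if and only if the same entry of the distributional adjugate is a finite measure and a weak area condition holds. The area condition cannot be omitted: there is a homeomorphism, in $W^{1,p}$ for all $p<n-1$, whose distributional adjugate is zero and whose inverse is nowhere of bounded variation. For $n=3$ this disproves a conjecture of Hencl, Kauranen and Mal\'y. The condition can be omitted if $f$ is H\"older continuous with exponent $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\rn$ be a domain and let $f\colon\Omega\to f(\Omega)\subset\rn$ be a homeomorphism. We look for conditions on $f$ which decide whether the derivative of $f^{-1}$ is a measure. For a sense-preserving diffeomorphism, Cramer's rule and a change of variables give
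\begin{equation}\label{classical}
\int_{f(A)}Df^{-1}(y)\,dy=\int_A\adj Df(x)\,dx ,
\end{equation}
so one expects an answer in terms of the adjugate matrix.

In the plane the inverse of a $BV_{\loc}$ homeomorphism is always in $BV_{\loc}$, see \cite{HKO} and the earlier paper \cite{HK}. In $\rn$ the same conclusion holds for $f\in W^{1,n-1}_{\loc}$ by \cite{CHM}, and the variation of the inverse was computed in \cite{DS}. The examples in \cite{H} show that the exponent $n-1$ cannot be lowered and that integrability of the pointwise adjugate is not enough.

Hencl, Kauranen and Luisto \cite{HKL} therefore introduced the distributional adjugate $\Adj Df$. For $BV$ homeomorphisms in dimension $n=3$ they proved that
$$
Df^{-1}\in\M\quad\Longleftrightarrow\quad
\begin{cases}
\Adj Df\in\M,\text{ and}\\
f\text{ has finite Lebesgue area on a.e.\ plane }\{x_i=t\},\ i=1,2,3,
\end{cases}
$$
where $\M$ stands for finite Radon measures. They asked whether the assumption on the area can be removed. Hencl, Kauranen and Mal\'y \cite{HKM} proved the analogue of \eqref{classical} for bi-$BV$ homeomorphisms in $\er^3$, and they conjectured that the assumption is superfluous (see the paragraph before \cite[Theorem 1.1]{HKM}). The proof in \cite{HKL} relies on Cesari's theory of two-dimensional surfaces and uses all nine entries of the adjugate at once.

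In this paper we extend the characterization to every dimension and to single entries, and we settle the conjecture. Throughout, $n\geq3$. We call a continuous mapping $f\colon\Omega\to\rn$ \emph{admissible} if
$$
f\in W^{1,n-2}_{\loc}(\Omega,\rn),\qquad\text{or}\qquad n=3\text{ and }f\in BV_{\loc}(\Omega,\er^3).
$$
For such mappings $\Adj Df$ is well defined, see Definition \ref{def} below. For a homeomorphism $f$ we set $E_i^t=f(\{x\in\Omega:x_i>t\})$ and we use the following area condition:
\begin{equation}\tag{$\mathrm A_{ij}$}
D_j\chi_{E_i^t}\text{ is a locally finite measure in }f(\Omega)\text{ for a.e. }t\in\er.
\end{equation}
No integrability in $t$ is required. The condition holds for all $j$ if $f$ has finite Lebesgue area on a.e.\ hyperplane $\{x_i=t\}$, see Lemma \ref{areas}. Our main result reads as follows.

\begin{thm}\label{main}
Let $\Omega\subset\rn$ be a domain, let $f\colon\Omega\to f(\Omega)\subset\rn$ be an admissible homeomorphism and let $i,j\in\{1,\dots,n\}$. The following are equivalent.
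\begin{enumerate}
\item[(a)] $D_j(f^{-1})_i\in\M(f(\Omega))$.
\item[(b)] $\Adj_{ij}Df\in\M(\Omega)$ and $(\mathrm A_{ij})$ holds.
\end{enumerate}
In this case
\begin{equation}\label{formula}
D_j(f^{-1})_i\bigl(f(A)\bigr)=\pm\Adj_{ij}Df(A)\qquad\text{for all Borel sets }A\subset\Omega,
\end{equation}
where the sign is $+$ if $f$ preserves the orientation and $-$ if it reverses it.

In particular, if {\rm(b)} holds for all $i,j$, then $f^{-1}\in BV_{\loc}$, and $f^{-1}\in W^{1,1}_{\loc}$ exactly when the image of $\Adj Df$ under $f$ is absolutely continuous.
\end{thm}

For $n=3$ and all entries taken together this contains \cite[Theorem 1.1]{HKL} and \cite[Theorem 1.2]{HKM}. Our second result shows that an area condition is really needed, so the conjecture is false.

\begin{thm}\label{example}
For every $n\geq3$ there is a continuous injective mapping $f\colon[0,1]^n\to\rn$ such that $f\in W^{1,p}((0,1)^n,\rn)$ for all $1\le p<n-1$ and
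$$
\Adj Df=0\quad\text{in }(0,1)^n .
$$
No coordinate function of $f^{-1}$ has bounded variation on any nonempty open subset of $f((0,1)^n)$.
\end{thm}

The range of $p$ is optimal by \cite{CHM}. Sobolev homeomorphisms whose minors vanish \emph{pointwise} a.e.\ were constructed in \cite{LM} and \cite{FMO}. In Theorem \ref{example} the minors vanish as distributions, which Park and Schikorra \cite{PS} showed to be impossible for sufficiently regular H\"older or fractional Sobolev homeomorphisms. In the same direction, the conjecture becomes true under a H\"older condition.

\begin{thm}\label{holder}
Let $f\colon\Omega\to f(\Omega)\subset\rn$ be a homeomorphism. Assume that
\begin{enumerate}
\item[(i)] $n=3$ and $f\in BV_{\loc}\cap C^{0,1/2}_{\loc}$, or
\item[(ii)] $f\in W^{1,p}_{\loc}\cap C^{0,\gamma}_{\loc}$, where $n-2\leq p\leq n-1$ and $\gamma=1-\frac1{n-p}$.
\end{enumerate}
Then, for each $i$ and $j$, we have $D_j(f^{-1})_i\in\M(f(\Omega))$ if and only if $\Adj_{ij}Df\in\M(\Omega)$.
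\end{thm}

For $p=n-2$ we have $\gamma=1/2$. For $p=n-1$ we have $\gamma=0$, and we recover the $BV$ result of \cite{CHM}. We do not know whether $\gamma$ is optimal for $p<n-1$, since the proof of Theorem \ref{example} gives no explicit modulus of continuity.

We close the introduction with the definition of the adjugate. Let
$$
\omega_j=(-1)^{j-1}dy_1\wedge\dots\wedge dy_{j-1}\wedge dy_{j+1}\wedge\dots\wedge dy_n
$$
and fix $(n-2)$-forms $\alpha_j$ with linear coefficients such that $d\alpha_j=\omega_j$. For smooth $f$ we have $dx_i\wedge f^*\omega_j=(\adj Df)_{ij}\,dx$.

\begin{definition}\label{def}
For an admissible mapping $f$ the coefficients of $f^*\alpha_j$ are locally integrable functions, or measures in the $BV$ case. We set
$$
\langle\Adj_{ij}Df,\varphi\rangle=\int_\Omega d\varphi\wedge dx_i\wedge f^*\alpha_j,\qquad\varphi\in C_0^\infty(\Omega).
$$
\end{definition}

For $n=3$ this is the same distribution as the one defined by slicing in \cite{HKL}, and the two meanings of $\Adj Df\in\M$ agree, see \cite[Proposition 4.3]{HKM}.

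\section{Preliminaries}

We write $y=(y',y_n)\in\er^{n-1}\times\er$. The subscript $0$ in $C_0$ and $C_0^\infty$ indicates compact support, and $|A|$ is the Lebesgue measure of a set $A$.

\subsection{Mollification}
We fix standard radial mollifiers $\rho_\eps$ and write $f^\eps=f*\rho_\eps$, also for measures. If $f$ is admissible, then $f^\eps\to f$ locally uniformly and $|Df^\eps|^{n-2}$ is bounded in $L^1_{\loc}$. Moreover $(f^\eps)^*\alpha_j\to f^*\alpha_j$ in $L^1_{\loc}$, or weakly* in the $BV$ case. Hence
\begin{equation}\label{adjlimit}
\adj Df^\eps\to\Adj Df\quad\text{in the sense of distributions.}
\end{equation}
In particular the choice of $\alpha_j$ does not matter.

\subsection{Topological degree}
We use the homotopy, additivity, excision and multiplication properties of the Brouwer degree, and its stability under uniform convergence, see \cite{FG}. If $U$ is bounded and open, $g\colon\overline U\to\rn$ is Lipschitz and $\zeta\in C_0(\rn)$ vanishes a.e.\ on $g(\partial U)$, then
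\begin{equation}\label{change}
\int_U\zeta(g(x))J_g(x)\,dx=\int_{\rn}\zeta(z)\deg(g,U,z)\,dz.
\end{equation}

\subsection{Slicing and the coarea formula}
Let $V\subset\rn$ be open and $v\in L^1_{\loc}(V)$. We put $|D_nv|(V)=\infty$ if $D_nv$ is not a finite measure. By \cite[Theorem 3.103]{AFP}, $|D_nv|(V)$ is the integral in $y'$ of the variations of the functions $v(y',\cdot)$. Thus, if $D_nv$ is a locally finite measure, then $v(y',\cdot)\in BV_{\loc}$ for a.e.\ $y'$ and
\begin{equation}\label{slicing}
\langle D_nv,\psi\rangle=\int_{\er^{n-1}}\bigl\langle D(v(y',\cdot)),\psi(y',\cdot)\bigr\rangle\,dy',\qquad\psi\in C_0(V).
\end{equation}
The coarea formula \cite[Theorem 3.40]{AFP}, applied on each line, gives
\begin{equation}\label{coarea}
|D_nv|(V)=\int_{-\infty}^\infty|D_n\chi_{\{v>t\}}|(V)\,dt .
\end{equation}
If this quantity is finite, then also $D_nv=\int D_n\chi_{\{v>t\}}\,dt$.

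\subsection{Comparison of area conditions}
A continuous mapping of a closed $(n-1)$-dimensional cube into $\rn$ has \emph{finite Lebesgue area} if it is a uniform limit of piecewise affine mappings whose $(n-1)$-dimensional areas, counted with multiplicity, are bounded.

\begin{lemma}\label{areas}
Let $f\colon\Omega\to f(\Omega)\subset\rn$ be a homeomorphism. Suppose that for a.e.\ $t$ it has finite Lebesgue area on every closed cube in $\Omega\cap\{x_i=t\}$. Then $E_i^t$ has locally finite perimeter in $f(\Omega)$ for a.e.\ $t$. In particular $(\mathrm A_{ij})$ holds for every $j$.
\end{lemma}

\begin{proof}
Let $i=n$. Fix $t$ as in the assumption with $|f(\Omega\cap\{x_n=t\})|=0$; the latter excludes only countably many $t$. Let $Q'\subset\er^{n-1}$ be an open cube with $W=Q'\times(t-\delta,t+\delta)\subset\subset\Omega$, and put $W^+=Q'\times(t,t+\delta)$. Choose piecewise affine mappings $l_k\to f(\cdot,t)$ uniformly on $\overline{Q'}$ with areas at most $\Lambda$. The Lipschitz mappings
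$$
g_k(x)=f^{1/k}(x)-f^{1/k}(x',t)+l_k(x')
$$
converge to $f$ uniformly on $\overline{W^+}$. Let $B\subset\subset f(W)$ be a ball. For large $k$, the only points of $\partial W^+$ which $g_k$ maps into $B$ lie in the bottom face, where $g_k=l_k$. By \eqref{change} and Stokes' theorem,
$$
\Bigl|\int\deg(g_k,W^+,y)\operatorname{div}\psi(y)\,dy\Bigr|\leq\Lambda\|\psi\|_\infty,\qquad\psi\in C_0^\infty(B,\rn).
$$
So the functions $\min\{1,|\deg(g_k,W^+,\cdot)|\}$ have variation at most $\Lambda$ in $B$. They converge to $\chi_{E_n^t}$ a.e.\ in $B$, and hence $E_n^t$ has finite perimeter in $B$. Such balls cover $f(\Omega)\cap\partial E_n^t$.
\end{proof}

The same conclusion holds if $\haus^{n-1}(f(\Omega\cap\{x_i=t\}))<\infty$ for a.e.\ $t$, since the perimeter is bounded by the Hausdorff measure of the boundary.

\section{Degree formula for the distributional adjugate}\label{sec:degree}

After permuting and reflecting the coordinates in the domain and in the target, it suffices to prove Theorems \ref{main} and \ref{holder} for $i=j=n$ and for sense-preserving $f$. In this section $f$ is a sense-preserving admissible homeomorphism, and
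$$
u=(f^{-1})_n,\qquad E^t=\{u>t\},\qquad G(x)=\bigl(f_1(x),\dots,f_{n-1}(x),x_n\bigr).
$$
Then $J_{G^\eps}=(\adj Df^\eps)_{nn}$ and $G=\Gamma\circ f$, where $\Gamma(y)=(y',u(y))$. The idea of comparing the degrees of $G$ and $\Gamma$ is taken from \cite{HKM} and \cite{DMSS}.

\begin{lemma}\label{cylinder}
Let $V=Q'\times(a,b)\subset\subset f(\Omega)$, where $Q'\subset\er^{n-1}$ is an open cube. If $y'\in Q'$ and $t\notin\{u(y',a),u(y',b)\}$, then
$$
\deg\bigl(G,f^{-1}(V),(y',t)\bigr)=\chi_{E^t}(y',b)-\chi_{E^t}(y',a).
$$
\end{lemma}

\begin{proof}
By the multiplication property the left hand side equals $\deg(\Gamma,V,(y',t))$. Deform $u$ linearly to the affine function of the last variable which agrees with $u(y',\cdot)$ at $a$ and $b$. The only points of $\partial V$ above $y'$ are $(y',a)$ and $(y',b)$, and their images do not move. So the degree is unchanged, and for the resulting affine mapping the formula is clear.
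\end{proof}

The next lemma is a relative of the weak coarea formula for distributional Jacobians, cf.\ \cite{JS} and \cite{GO}.

\begin{lemma}\label{cauchy}
Let $\varphi\in C_0^\infty(\Omega)$, $\varphi\geq0$, and $U_s=\{\varphi>s\}$. As $\eps\to0$, the functions $d_\eps(z,s)=\deg(G^\eps,U_s,z)$ converge in $L^1(\rn\times(0,\infty))$ to a function $d$, and
$$
\langle\Adj_{nn}Df,\varphi\rangle=\int_{\rn}\int_0^\infty d(z,s)\,ds\,dz .
$$
\end{lemma}

\begin{proof}
By Sard's theorem a.e.\ $s>0$ is a regular value of $\varphi$. Fix such an $s$, let $H(\tau,x)=(1-\tau)G^\eps(x)+\tau G^\delta(x)$, and let $\zeta\in C_0^\infty(\rn)$, $|\zeta|\leq1$. By \eqref{change} and Stokes' theorem on $[0,1]\times U_s$,
$$
\Bigl|\int_{\rn}\zeta(z)\bigl(d_\delta(z,s)-d_\eps(z,s)\bigr)\,dz\Bigr|
=\Bigl|\int_{[0,1]\times\partial U_s}H^*(\zeta\,dz)\Bigr| .
$$
The last coordinate of $H$ is $x_n$, which does not depend on $\tau$. Hence the integrand on the right is at most $C|f^\eps-f^\delta|(|Df^\eps|+|Df^\delta|)^{n-2}$. We take the supremum over $\zeta$, integrate in $s$ and use the coarea formula for $\varphi$ to get
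$$
\|d_\delta-d_\eps\|_{L^1}\leq C\|f^\eps-f^\delta\|_{L^\infty(\supp\varphi)}\int|\nabla\varphi|\,(|Df^\eps|+|Df^\delta|)^{n-2}\,dx .
$$
This tends to zero as $\eps,\delta\to0$. Finally,
$$
\int\varphi\, J_{G^\eps}\,dx=\int_0^\infty\int_{U_s}J_{G^\eps}\,dx\,ds=\int_0^\infty\int_{\rn}d_\eps\,dz\,ds,
$$
and we pass to the limit using \eqref{adjlimit}.
\end{proof}

\begin{prop}\label{key}
Assume $(\mathrm A_{nn})$ and write $\nu_t=D_n\chi_{E^t}$. For every $\varphi\in C_0^\infty(\Omega)$ the function $t\mapsto\langle\nu_t,\varphi\circ f^{-1}\rangle$ is integrable and
\begin{equation}\label{keyformula}
\langle\Adj_{nn}Df,\varphi\rangle=\int_{-\infty}^\infty\langle\nu_t,\varphi\circ f^{-1}\rangle\,dt .
\end{equation}
\end{prop}

\begin{proof}
Every test function is a difference of nonnegative ones, so let $\varphi\geq0$.

Suppose that $t$ is a local extreme value of $u(y',\cdot)$, strict or not. Then $t$ is the maximum or the minimum of $u(y',\cdot)$ on a closed interval with rational endpoints. So all such pairs $(y',t)$ lie on countably many graphs of continuous functions of $y'$, which form a null set. It follows that for a.e.\ $t$ and a.e.\ $y'$ the number $t$ is not a local extreme value of $u(y',\cdot)$, and $\chi_{E^t}(y',\cdot)\in BV_{\loc}$.

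Fix such a point $z=(y',t)$. If $u(y',y_n)=t$, then every neighborhood of $y_n$ meets both of the open sets $\{u(y',\cdot)>t\}$ and $\{u(y',\cdot)<t\}$. Hence $y_n$ lies in the support of $D(\chi_{E^t}(y',\cdot))$, which is a locally finite set. Therefore $\Gamma^{-1}(z)$ is locally finite and $u(y',\cdot)-t$ changes its sign at each $y\in\Gamma^{-1}(z)$. Put $\iota(y)=1$ if the change is from negative to positive, and $\iota(y)=-1$ otherwise. Then
\begin{equation}\label{jumps}
D(\chi_{E^t}(y',\cdot))=\sum_{y\in\Gamma^{-1}(z)}\iota(y)\,\delta_{y_n}.
\end{equation}

The set $G^{-1}(z)\cap\supp\varphi$ is finite, so $z\notin G(\partial U_s)$ for all but finitely many $s>0$. For these $s$ we use excision and Lemma \ref{cylinder}, with a small cylinder around each point $f(x)$, $x\in G^{-1}(z)\cap U_s$. We obtain
$$
\lim_{\eps\to0}d_\eps(z,s)=\deg(G,U_s,z)=\sum_{x\in G^{-1}(z)\cap U_s}\iota(f(x)).
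$$
This identifies the function $d$ of Lemma \ref{cauchy} almost everywhere. By \eqref{jumps},
$$
\int_0^\infty d(z,s)\,ds=\sum_{x\in G^{-1}(z)}\iota(f(x))\varphi(x)
=\bigl\langle D(\chi_{E^t}(y',\cdot)),\varphi\circ f^{-1}(y',\cdot)\bigr\rangle .
$$
Since $d$ is integrable, we may integrate first in $y'$, using \eqref{slicing}, and then in $t$. This gives the claim.
\end{proof}

\section{Proof of main Theorem \ref{main}}

We keep the reductions and the notation of Section \ref{sec:degree}. As in \cite{DS} and \cite{HKL}, the variation of $u$ is computed by the coarea formula.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). By \eqref{coarea} the condition $(\mathrm A_{nn})$ holds and $D_nu=\int\nu_t\,dt$. Thus \eqref{keyformula} reads
$$
\langle\Adj_{nn}Df,\varphi\rangle=\langle D_nu,\varphi\circ f^{-1}\rangle,\qquad\varphi\in C_0^\infty(\Omega).
$$
So $\Adj_{nn}Df$ is the image of $D_nu$ under $f^{-1}$. This proves (b) and \eqref{formula}.

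Assume (b). Let $m$ be the image of $|\Adj_{nn}Df|$ under $x\mapsto x_n$, and let $m'$ be the density of the absolutely continuous part of $m$. Take $\varphi\in C_0^\infty(\Omega)$ with $|\varphi|\leq1$ and $\theta\in C_0^\infty(\er)$. Since $u=t$ on $\supp\nu_t$, formula \eqref{keyformula} for the test function $\varphi(x)\theta(x_n)$ gives
$$
\Bigl|\int\theta(t)\langle\nu_t,\varphi\circ f^{-1}\rangle\,dt\Bigr|\leq\int|\theta|\,dm .
$$
As $\theta$ is arbitrary, $|\langle\nu_t,\varphi\circ f^{-1}\rangle|\leq m'(t)$ for a.e.\ $t$. We let $\varphi$ run through a countable family which approximates every function in the unit ball of $C_0(\Omega)$ uniformly, with supports in a fixed compact set. This yields $|\nu_t|(f(\Omega))\leq m'(t)$ for a.e.\ $t$. By \eqref{coarea},
$$
|D_nu|(f(\Omega))\leq\int m'(t)\,dt\leq|\Adj_{nn}Df|(\Omega)<\infty ,
$$
which is (a). The last assertion of the theorem follows from \eqref{formula}.
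\end{proof}

\section{A homeomorphism with zero distributional adjugate}

The aim of this section is to prove Theorem \ref{example}. The mapping $f$ will be a limit of discontinuous Sobolev mappings which factor through the $(n-2)$-skeleton of a cubical grid. We embed the skeleton so that every $(n-1)$-dimensional face has zero vector area, which makes the distributional adjugate vanish. This is arranged by inserting small spirals. In the passage to a finer grid, the spirals with uncontrolled derivative are used only near a one-dimensional set, where they cost little in $W^{1,p}$ for $p<n-1$.

Correcting signed areas on finer and finer skeleta is in the spirit of the construction of maps into Carnot groups by Wenger and Young \cite{WY}; see also \cite{S} for recent related constructions. The projection onto a skeleton and the choice of its center by averaging go back to Federer and Fleming \cite{FF}.

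\subsection{Balanced diffeomorphisms}
In this section a \emph{diffeomorphism} is a $C^\infty$ diffeomorphism of $\rn$ onto itself. It is \emph{supported} in a ball if it is the identity outside a compact subset of this ball. We regard $\omega=(\omega_1,\dots,\omega_n)$ and $\alpha=(\alpha_1,\dots,\alpha_n)$ as $\rn$-valued forms. For an affine mapping $A$ we have $A^*\omega=(\cof DA)\,\omega$, and hence
\begin{equation}\label{affine}
A^*\alpha-(\cof DA)\,\alpha\quad\text{is exact.}
\end{equation}
For a function $b$ of one variable we write $\hat b(x)=(b(x_1),\dots,b(x_n))$.

Let $Q=[0,1]^n$. The \emph{$N$-grid} is the complex of closed cubes of side $1/N$ which subdivide $Q$, together with all their faces, each with a fixed orientation. The union of its $(n-2)$-faces is denoted by $K_N$. The \emph{fluxes} of a smooth mapping $\Phi$ are the vectors $\int_F\Phi^*\omega$, where $F$ runs through the $(n-1)$-faces. We say that $\Phi$ is \emph{$N$-balanced} if all of them are zero.

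By Stokes' theorem the fluxes form the coboundary of the cochain $e\mapsto\int_e\Phi^*\alpha$ on the $(n-2)$-faces. The following lemma allows us to change this cochain at will.

\begin{lemma}\label{spiral}
Let $\Phi$ be a diffeomorphism and $\Lambda>0$. There are $r_0=r_0(\Phi)>0$ and $L=L(\Phi,\Lambda)$ with the following property. Let $y\in[-1,2]^n$, $0<r\leq r_0$, let $D$ be a flat oriented $(n-2)$-dimensional disc with center $y$ and radius $r$, and let $a\in\rn$, $|a|\leq\Lambda r^{n-1}$. Then there is a diffeomorphism $\Psi$, equal to $\Phi$ outside a compact subset of $B(y,r)$, such that $|D\Psi|\leq L$ in $B(y,r)$ and
$$
\int_D\Psi^*\alpha-\int_D\Phi^*\alpha=a .
$$
\end{lemma}

\begin{proof}
We start with the model disc $D_0=B(0,1)\cap(\er^{n-2}\times\{0\})$. For a diffeomorphism $\theta$ supported in $B(0,1)$ put
$$
V(\theta)=\int_{D_0}(\theta^*\alpha-\alpha).
$$
Adding an exact form to $\alpha$ does not change $V$. By \eqref{affine}, conjugating $\theta$ by a dilation with factor $s\le1$ and a translation along $D_0$ multiplies $V$ by $s^{n-1}$, as long as the support stays in $B(0,1)$. It does not change the Lipschitz constant. Moreover, $V$ is additive for diffeomorphisms supported in disjoint balls.

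Write $x=(w,\zeta)\in\er^{n-2}\times\mathbb C$. Take a real function $\psi\in C_0^\infty(B(0,\frac12))$ with $\psi(0)\neq0$ and $|\nabla\psi|\leq\frac12$. Then
$$
\theta_k(w,\zeta)=\bigl(w,\zeta+\psi(w,\zeta)e^{\mathrm ikw_1}\bigr)
$$
is a diffeomorphism supported in $B(0,\frac12)$; here we use $n\geq3$. Up to a sign and an exact form, $\alpha_1$ equals $\frac12\operatorname{Im}(\bar\zeta\,d\zeta)\wedge dw_2\wedge\dots\wedge dw_{n-2}$. Therefore
$$
|V(\theta_k)|\geq\frac k2\int\psi(w,0)^2\,dw\to\infty .
$$
We pass to a subsequence along which the directions of $V(\theta_k)$ converge.

For a rotation $O$ choose a diffeomorphism $\vartheta_O$ supported in $B(0,1)$ and equal to $O$ on $B(0,\frac12)$. By \eqref{affine}, $V(\vartheta_O\circ\theta_k)=V(\vartheta_O)+OV(\theta_k)$. With $2n$ suitable rotations we obtain $2n$ sequences of values of $V$ whose lengths tend to infinity and whose directions tend to $\pm e_1,\dots,\pm e_n$. For large $k$ the convex hull of these values $v_1,\dots,v_{2n}$ contains any prescribed ball.

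Fix $2n$ disjoint balls in $B(0,1)$ of radius $c=c(n)$ centered on $D_0$. In the $l$-th ball place a copy of the $l$-th diffeomorphism, scaled by $c\,t_l^{1/(n-1)}$, where $0\leq t_l\leq1$. The result has $V=c^{n-1}\sum t_lv_l$. Thus all vectors in a given bounded set are values $V(\theta)$, with a common bound on $|D\theta|$.

In the general case let $A$ be the first order Taylor polynomial of $\Phi$ at $y$. Let $\chi\in C_0^\infty(B(y,r))$ satisfy $0\le\chi\le1$, $\chi=1$ on $B(y,r/2)$ and $|\nabla\chi|\leq4/r$. The mapping $\Phi_0=\Phi+\chi(A-\Phi)$ satisfies $\|\Phi_0-\Phi\|_{C^1}\leq C(\Phi)r$. For $r\leq r_0(\Phi)$ it is a proper local diffeomorphism of $\rn$, and so a diffeomorphism. Also
$$
\Bigl|\int_D(\Phi_0^*\alpha-\Phi^*\alpha)\Bigr|\leq C(\Phi)r^{n-1}.
$$
Let $S$ be a similarity which maps $D_0$ onto $D\cap B(y,r/2)$, respecting the orientations of the discs, and put $\Psi=\Phi_0\circ S\circ\theta\circ S^{-1}$. By \eqref{affine},
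$$
\int_D(\Psi^*\alpha-\Phi_0^*\alpha)=\cof\bigl(D\Phi(y)DS\bigr)V(\theta).
$$
The inverse of the matrix on the right has norm at most $C(\Phi)r^{1-n}$. So the required value of $V(\theta)$ is bounded in terms of $\Phi$ and $\Lambda$, and the model case applies.
\end{proof}

Note that $\Psi(B(y,r))=\Phi(B(y,r))$. Hence $|\Psi-\Phi|\leq C(\Phi)r$, regardless of $\Lambda$, and the lemma can be applied simultaneously in disjoint balls.

\begin{lemma}\label{refine}
Let $\Phi$ be a diffeomorphism and $N\in\mathbb N$.
\begin{enumerate}
\item[(i)] $\Phi$ is a uniform limit of $N$-balanced diffeomorphisms.
\item[(ii)] If $\Phi$ is $N$-balanced and $M$ is a multiple of $N$, then $\Phi$ is a uniform limit of $M$-balanced diffeomorphisms which agree with $\Phi$ on $K_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c(e)=\int_e\Phi^*\alpha$. For (i) apply Lemma \ref{spiral} with $a=-c(e)$ in a small ball around the center of each $(n-2)$-face $e$.

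For (ii) regard $K_N$ as a subcomplex of the $M$-grid. An $(n-2)$-cycle of this subcomplex has constant multiplicity on each $(n-2)$-face of the $N$-grid. As $Q$ is contractible and $n-2\geq1$, it is the boundary of an $(n-1)$-chain of the $N$-grid. Since $\Phi$ is $N$-balanced, $c$ vanishes on this cycle. Consequently the restriction of $c$ to the subcomplex is the coboundary of an $(n-3)$-cochain.

Extend this $(n-3)$-cochain by zero to the $M$-grid and let $c'$ be its coboundary. Then $c'$ is a cocycle and $c'(e)=c(e)$ for $e\subset K_N$. Now apply Lemma \ref{spiral} with $a=c'(e)-c(e)$ in a small ball around the center of each $(n-2)$-face $e\not\subset K_N$ of the $M$-grid.
\end{proof}

Lemma \ref{refine} gives no useful bound on the derivative. In the next lemma we split grid hyperplanes into several nearby copies, and here the Sobolev norm is under control.

\begin{lemma}\label{split}
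Let $\Phi$ be an $M$-balanced diffeomorphism and $N'\geq M$. Let $\pi$ be a continuous function of $[0,1]$ onto itself which is affine, with slope $0$ or $N'/M$, on each interval $[\frac{k}{N'},\frac{k+1}{N'}]$. Then there are $N'$-balanced diffeomorphisms $\Phi_\tau$ such that, as $\tau\to0$, we have $\Phi_\tau\to\Phi\circ\hat\pi$ uniformly on $Q$ and
$$
\Phi_\tau\circ v\to\Phi\circ\hat\pi\circ v\quad\text{in }W^{1,p}
$$
for every $1\le p<\infty$ and every $v\in W^{1,p}((0,1)^n,\rn)$ with values in $Q$.
\end{lemma}

\begin{proof}
In this proof $\tau$ is small, constants do not depend on $\tau$, and faces and fluxes refer to the $N'$-grid.

Extend $\pi$ by the identity outside $[0,1]$. Mollify it at the scale $\tau^{n-1}$ and add $\tau^{n-1}\id$. We get a smooth increasing bijection $\pi_\tau$ of $\er$ with $0<\pi_\tau'\leq C$ and $|\pi_\tau-\pi|\leq C\tau^{n-1}$ on $[0,1]$. Moreover $\pi_\tau'\to\pi'$ outside a finite set. If $F$ is an $(n-1)$-face, then $\hat\pi(F)$ is a face of the $M$-grid, possibly of lower dimension. The set $\hat\pi_\tau(F)$ is a rectangle whose vertices are within $C\tau^{n-1}$ of the corresponding vertices of $\hat\pi(F)$. Since $\Phi$ is $M$-balanced, the fluxes of $\Phi\circ\hat\pi_\tau$ are $O(\tau^{n-1})$.

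\emph{Making room.} Let $c_e$ be the center of the $(n-2)$-face $e$, and let $Y$ be the finite set of all points $\hat\pi(c_e)$. Fix a nonnegative $\lambda\in C_0^\infty(B(0,2))$ which equals a constant $\lambda_0>0$ on $B(0,1)$ and satisfies $|\nabla\lambda|\leq1/(4\sqrt n)$. Put
$$
\lambda_\tau(y)=\tau\sum_{y^0\in Y}\lambda\Bigl(\frac{y-y^0}\tau\Bigr),\qquad
S_\tau(x)=\hat\pi_\tau(x)+\lambda_\tau(\hat\pi_\tau(x))\,x .
$$
Outside $[-1,2]^n$ we have $S_\tau=\hat\pi_\tau$. For $\xi\in\rn$,
$$
DS_\tau\,\xi=(D\hat\pi_\tau+\lambda_\tau I)\xi+(\nabla\lambda_\tau\cdot D\hat\pi_\tau\xi)\,x .
$$
The matrix $D\hat\pi_\tau$ is diagonal and positive. So the first term has length at least $|D\hat\pi_\tau\xi|$, while the second has length at most $\frac12|D\hat\pi_\tau\xi|$. Thus $S_\tau$ is a proper local diffeomorphism, hence a diffeomorphism, and
\begin{equation}\label{DS}
|DS_\tau\,\xi|\leq2|D\hat\pi_\tau\,\xi|+C\tau|\xi| .
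\end{equation}

The mappings $S_\tau$ and $\hat\pi_\tau$ differ only in the boxes $\prod_i\{|\pi_\tau(x_i)-y_i^0|<2\tau\}$, $y^0\in Y$. On an $(n-1)$-face $F$, the pullbacks of $\Phi^*\omega$ under both mappings are bounded by $C\prod(\pi_\tau'(x_i)+\tau)$, where the product is over the $n-1$ directions of $F$. The integral of this product over the part of $F$ in one box is at most $C\tau^{n-1}$. Hence the fluxes of $\Phi\circ S_\tau$ are also $O(\tau^{n-1})$.

These fluxes lie in the range of the coboundary operator, which is a fixed linear map between finite-dimensional spaces. So there are vectors $a_e$ with $|a_e|\leq C\tau^{n-1}$ such that $e\mapsto\int_e(\Phi\circ S_\tau)^*\alpha+a_e$ is a cocycle.

\emph{Correction.} Consider the open box
$$
W_e=\Bigl\{x:\ |x_i-(c_e)_i|<\frac1{2N'}\text{ and }|\pi_\tau(x_i)-\pi_\tau((c_e)_i)|<\frac\tau{2\sqrt n}\text{ for all }i\Bigr\}.
$$
It meets no $(n-2)$-face other than $e$. As $\tau^{n-1}=o(\tau)$, on $W_e$ we have $|\hat\pi_\tau-\hat\pi(c_e)|<\tau$. Therefore $S_\tau=\hat\pi_\tau+\lambda_0\tau\,\id$ there, and this mapping acts on each coordinate separately. It follows that $S_\tau(W_e)$ contains the ball
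$$
B_e=B(S_\tau(c_e),c\tau),\qquad c=\min\Bigl\{\frac1{2\sqrt n},\frac{\lambda_0}{2N'}\Bigr\},
$$
and that $B_e\cap S_\tau(K_{N'})$ is a flat disc in $S_\tau(e)$ centered at $S_\tau(c_e)$. No ball $B_e$ contains the center of another one, so the balls $\frac12B_e$ are disjoint.

We apply Lemma \ref{spiral} to $\Phi$ in the balls $\frac12B_e$ with the vectors $a_e$. The constant $\Lambda$ does not depend on $\tau$. We obtain diffeomorphisms $\Psi_\tau$ with $|D\Psi_\tau|\leq C$ on $[-1,2]^n$ such that $\Phi_\tau=\Psi_\tau\circ S_\tau$ is $N'$-balanced. Clearly $|\Phi_\tau-\Phi\circ\hat\pi|\leq C\tau$ on $Q$.

\emph{Convergence.} The gradient of a Sobolev function vanishes a.e.\ on the preimage of a finite set. Hence $\hat\pi_\tau\circ v\to\hat\pi\circ v$ in $W^{1,p}$, and so $\Phi\circ\hat\pi_\tau\circ v\to\Phi\circ\hat\pi\circ v$ in $W^{1,p}$. Outside the set $E_\tau=\{\dist(\hat\pi\circ v,Y)\leq3\tau\}$ we have $\Phi_\tau\circ v=\Phi\circ\hat\pi_\tau\circ v$. By \eqref{DS}, the derivatives of both mappings are bounded by
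$$
C\bigl(|D(\hat\pi_\tau\circ v)|+\tau|Dv|\bigr).
$$
The norm of this function in $L^p(E_\tau)$ tends to zero, because $E_\tau$ decreases to $\{\hat\pi\circ v\in Y\}$, where $D(\hat\pi\circ v)=0$ a.e.
\end{proof}

\subsection{Retraction onto the skeleton}
In each cube of the $N$-grid we use coordinates $\xi\in[-1,1]^n$ obtained by a translation and a dilation. Let $r_N$ be the second largest of the numbers $|\xi_1|,\dots,|\xi_n|$. Then $K_N=\{r_N=1\}$ and $|\{r_N<t\}|\leq C(n)t^{n-1}$. In particular $1/r_N\in L^p(Q)$ for $p<n-1$.

Let $T(t)=\max\{-1,\min\{t,1\}\}$. For $0<\eta<1$ define
$$
R_N(\xi)=\hat T\Bigl(\frac\xi{r_N}\Bigr),\qquad R_N^\eta(\xi)=\hat T\Bigl(\frac\xi{\max\{r_N,\eta\}}\Bigr).
$$
The formulas for neighboring cubes agree on common faces. Both mappings fix each coordinate $x_i$ which lies in $\frac1N\zet$, and they keep every other coordinate in its closed grid interval. The mapping $R_N$ retracts $\{r_N>0\}$ onto $K_N$. The mapping $R_N^\eta$ is Lipschitz and equals $R_N$ on $\{r_N\geq\eta\}$. The pointwise Lipschitz constants of both are at most $C(n)/r_N$. Hence $R_N^\eta\to R_N$ in $W^{1,p}$ as $\eta\to0$, for every $p<n-1$.

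\begin{definition}
A \emph{configuration} is a triple $(N,\Phi,h)$, where $\Phi$ is an $N$-balanced diffeomorphism and $h$ is a bi-Lipschitz mapping of $Q$ onto itself. We associate with it the mapping and the compact set
$$
v=\Phi\circ R_N\circ h,\qquad\Sigma=\bigcup_\Delta h^{-1}(\Delta)\times\Phi(\Delta)\subset Q\times\rn,
$$
where $\Delta$ runs through the cubes of the $N$-grid. The \emph{mesh} of the configuration is the largest of the diameters of the sets $h^{-1}(\Delta)$ and $\Phi(\Delta)$.
\end{definition}

Note that $v\in W^{1,p}$ for all $p<n-1$ and that $(x,v(x))\in\Sigma$ for a.e.\ $x$.

\begin{lemma}\label{closed}
For every configuration, $d(v^*\alpha)=0$ in the sense of distributions in $(0,1)^n$.
\end{lemma}

\begin{proof}
The pullback of a closed $L^1$ form under a bi-Lipschitz mapping is closed, as one sees by mollifying the form. So we may assume that $h=\id$. Let $\vartheta$ be a smooth $1$-form with compact support in $(0,1)^n$. Since $R_N^\eta\to R_N$ boundedly and in $W^{1,n-2}$,
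$$
\int d\vartheta\wedge v^*\alpha=\lim_{\eta\to0}\int\vartheta\wedge(\Phi\circ R_N^\eta)^*\omega .
$$
The last integrand is $O(\eta^{1-n})$. It vanishes on $\{r_N>\eta\}$, where $DR_N^\eta$ has rank at most $n-2$. In each cube the set $\{r_N\leq\eta\}$ consists of $[-\eta,\eta]^n$, which contributes $O(\eta)$, and of the $2n$ arms
$$
\{\eta\leq\pm\xi_i\leq1,\ |\xi_l|\leq\eta\text{ for }l\neq i\}.
$$
On such an arm $R_N^\eta$ does not depend on $\xi_i$, and it maps each cross-section affinely onto an $(n-1)$-face. As $\Phi$ is balanced, $(\Phi\circ R_N^\eta)^*\omega$ has integral zero over each cross-section. A cross-section has area $O(\eta^{n-1})$ and $\vartheta$ oscillates on it by $O(\eta)$. So the arms also contribute $O(\eta)$.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
Let $(N,\Phi,h)$ be a configuration, $1\leq p<n-1$ and $\eps>0$. There is a configuration $(N',\Phi',h')$ of mesh less than $\eps$ such that $\|Dv'-Dv\|_{L^p}<\eps$ and $\Sigma'$ lies in the $\eps$-neighborhood of $\Sigma$.
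\end{prop}

\begin{proof}
It suffices to treat $h=\id$. Indeed, in general we use this case with a smaller $\eps$ and compose the resulting $h'$ with $h$. We write $r=r_N$. The main parameters are chosen in the order $\kappa,M,\eta,z,\delta,\tau$, and Lipschitz constants are taken on $Q$.

\emph{Step 1. Factorization of the retraction.}
For $0<\kappa<\frac12$ put
$$
H_\eta=(1-\kappa)R_N^\eta+\kappa\,\id .
$$
This mapping is Lipschitz and $|DH_\eta|\leq C(n)/r$. We claim that it is a bijection of each cube of the $N$-grid, and of $Q$, and that
\begin{equation}\label{Hinv}
\Lip H_\eta^{-1}\leq C_\kappa\qquad\text{with $C_\kappa$ independent of }\eta .
\end{equation}
In the coordinates of a cube we have $H_\eta(\xi)=\hat\phi_m(\xi)$, where $m=\max\{r(\xi),\eta\}$ and $\phi_m(t)=(1-\kappa)T(t/m)+\kappa t$. The function $\phi_m$ is an odd increasing bijection of $[-1,1]$, so $r(H_\eta(\xi))=\phi_m(r(\xi))$. We obtain
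$$
m=\max\Bigl\{\eta,\frac{r(H_\eta(\xi))-1+\kappa}\kappa\Bigr\},\qquad
\phi_m^{-1}(t)=\max\Bigl\{\frac{mt}{1-\kappa+\kappa m},\frac{t-1+\kappa}\kappa\Bigr\}
$$
for $0\leq t\leq1$. These formulas define the inverse of $H_\eta$ and prove \eqref{Hinv}.

Let $J=\{t\in[0,1]:\dist(t,\frac1N\zet)\leq\frac\kappa{2N}\}$. Let $s$ be the continuous function on $[0,1]$ which equals $k/N$ on the component of $J$ containing $k/N$ and has slope $1/(1-\kappa)$ outside $J$. In the coordinates of a cube,
$$
\hat s(\xi)=\hat T\Bigl(\frac\xi{1-\kappa}\Bigr),\qquad
\hat s\circ H_\eta(\xi)=\hat T\Bigl(R_N^\eta(\xi)+\frac\kappa{1-\kappa}\xi\Bigr).
$$
Truncation is continuous in $W^{1,p}$, so $\hat s\circ H_\eta\to R_N$ in $W^{1,p}$ as $(\kappa,\eta)\to(0,0)$. We fix $\kappa$ so that $v_0=\Phi\circ\hat s\circ H_\eta$ satisfies
\begin{equation}\label{err1}
\|Dv_0-Dv\|_{L^p}<\eps/4\qquad\text{for all sufficiently small }\eta .
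\end{equation}
Let $Z=\{r\geq1-\kappa\}$. This is the set of points with at least two coordinates in $J$. We have $\hat s(Z)\subset K_N$ and $H_\eta^{-1}(Q\setminus Z)\subset\{r<\eta\}$.

\emph{Step 2. The new grid.}
Fix $0<\eps_0<1$ with $C_\kappa\sqrt n\,\eps_0<\eps$. Choose distinct points $t_1,\dots,t_\ell$ in the interior of $J$ so densely that every interval $I$ with $|I\cap J|\geq\eps_0/2$ contains three of them. Let $M\geq\max\{\ell,4/\eps_0\}$ be a multiple of $N$. We take it so large that the intervals $I_k=[t_k,t_k+\frac1M]$ are disjoint and contained in $J$, and that $\Phi$ oscillates by less than $\eps/8$ on each cube of the $M$-grid. One more condition on $M$ is imposed in Step 3. Put
$$
N'=M+\ell,\qquad I^*=\bigcup_kI_k,\qquad b(t)=\frac M{N'}\bigl(s(t)+|[0,t]\cap I^*|\bigr).
$$
The function $b$ maps $[0,1]$ onto itself and is nondecreasing, piecewise affine and $2$-Lipschitz. It maps $J\setminus I^*$ into $\frac1{N'}\zet$ and each $I_k$ onto an interval of the $N'$-grid. Thus
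$$
s=\pi\circ b,
$$
where $\pi$ has slope $0$ on the intervals $b(I_k)$ and slope $N'/M\leq2$ elsewhere. This $\pi$ is as in Lemma \ref{split}. Furthermore,
\begin{equation}\label{growth}
b\text{ increases by at least }2/N'\text{ on every interval }I\subset[0,1]\text{ of length }\eps_0 .
\end{equation}
Indeed, either $I$ contains two of the intervals $I_k$, or $|I\setminus J|\geq\eps_0/2\geq2/M$.

\emph{Step 3. Projection onto the new skeleton.}
Let $w=\hat b\circ H_\eta$, so that $v_0=\Phi\circ\hat\pi\circ w$. Define
$$
E_1=H_\eta^{-1}\bigl(\{x\in Z:x_i\in I^*\text{ for some }i\}\bigr),\qquad E_2=H_\eta^{-1}(Q\setminus Z).
$$
By Step 1,
\begin{equation}\label{small}
|E_1|\leq C_\kappa^n\,n\ell/M\qquad\text{and}\qquad E_2\subset\{r<\eta\}.
\end{equation}

Fix $\psi\in C_0^\infty((-1,1))$ with $0\leq\psi\leq1$, $|\psi'|\leq4$ and $\psi=1$ on $[-\frac12,\frac12]$. For $z\in[-\frac18,\frac18]^n$ let $X_z$ be given, in the coordinates of each cube of the $N'$-grid, by $\xi_i\mapsto\xi_i+z_i\psi(\xi_i)$, and extend it in the same way to $\rn$. It is a $2$-bi-Lipschitz diffeomorphism which maps each face of the $N'$-grid onto itself, preserving its orientation. Set
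$$
P_z=X_z^{-1}\circ R_{N'}\circ X_z,\qquad q_z=\frac1{r\cdot(r_{N'}\circ X_z\circ w)} .
$$
If $r_{N'}(X_z(\xi))<t\leq\frac14$, then $|\xi_i+z_i|<t$ for $n-1$ indices $i$. For fixed $\xi$, the set of such $z$ has measure at most $C(n)t^{n-1}$. So the mean value in $z$ of $r_{N'}(X_z(\xi))^{-p}$ is at most $C(n,p)$. By Fubini's theorem and Chebyshev's inequality, for given $M$ and $\eta$ there is $z$ such that
\begin{equation}\label{goodz}
q_z\in L^p(Q),\qquad\|q_z\|_{L^p(E_l)}\leq C(n,p)\|1/r\|_{L^p(E_l)},\quad l=1,2.
\end{equation}
For such $z$ we have $P_z\circ w\in W^{1,p}$ and $|D(P_z\circ w)|\leq C(n)q_z$. This follows by approximating $R_{N'}$ by the Lipschitz mappings $R_{N'}^t$, $t\to0$.

By Lemma \ref{refine} there is an $M$-balanced diffeomorphism $\Phi_1$ with $\Phi_1=\Phi$ on $K_N$ and $|\Phi_1-\Phi|<\eps/8$. It depends on $M$, but not on $\eta$ or $z$. Put
$$
v_1=\Phi_1\circ\hat\pi\circ P_z\circ w .
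$$
Outside $E_1\cup E_2$, two coordinates of $H_\eta$ lie in $J\setminus I^*$. Hence $w\in K_{N'}$, $P_z\circ w=w$ and $\hat\pi\circ w\in K_N$ there, and so $v_1=v_0$.

On $E_1$, two coordinates of $w$ lie in $b(J)$. Each component of $b(J)$ is a closed interval with endpoints in $\frac1{N'}\zet$, so these two coordinates stay in $b(J)$ under $P_z$. As $\pi(b(J))\subset\frac1N\zet$, we get $\hat\pi\circ P_z\circ w\in K_N$. Thus $\Phi_1$ can be replaced by $\Phi$ in the formula for $v_1$ on $E_1$.

Derivatives of Sobolev mappings agree a.e.\ on the set where the mappings agree. So \eqref{goodz} gives
$$
\|Dv_1-Dv_0\|_{L^p}\leq C\Lip\Phi\,\|1/r\|_{L^p(E_1)}+C(\Lip\Phi+\Lip\Phi_1)\|1/r\|_{L^p(E_2)}
$$
with $C=C(n,p)$. By \eqref{small} we can fix $M$ so that the first term is less than $\eps/8$ for every $\eta$. This fixes $\Phi_1$. Then we fix $\eta$ so small that the second term is less than $\eps/8$ and \eqref{err1} holds. Finally we fix $z$ as in \eqref{goodz}. We have obtained
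\begin{equation}\label{err2}
\|Dv_1-Dv\|_{L^p}<\eps/2 .
\end{equation}

\emph{Step 4. Making the inner mapping injective.}
For small $\delta>0$ replace $b$, on each interval $\{t\in[0,1]:|b(t)-k/N'|\leq\delta\}$, by the affine function with the same values at the endpoints. All intervals of constancy of $b$ are at heights in $\frac1{N'}\zet$, so the resulting function $b_\delta$ is a bi-Lipschitz bijection of $[0,1]$. It is $2$-Lipschitz, $b_\delta\to b$ uniformly, and $b_\delta'\to b'$ a.e. Hence the mappings $w_\delta=\hat b_\delta\circ H_\eta$ are bi-Lipschitz, $w_\delta\to w$ uniformly and $Dw_\delta\to Dw$ a.e.

Write $\Xi=\Phi_1\circ\hat\pi\circ P_z$ and let $\delta\to0$ along a sequence. We claim that $D(\Xi\circ w_\delta)\to Dv_1$ in $L^p$. A coordinate of $w_\delta$ differs from that of $w$ only if both are within $\delta$ of $\frac1{N'}\zet$. So for small $\delta$
$$
\min\{r_{N'}\circ X_z\circ w_\delta,\tfrac12\}=\min\{r_{N'}\circ X_z\circ w,\tfrac12\}.
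$$
As in Step 3, it follows that $P_z\circ w_\delta\in W^{1,p}$ and $|D(\Xi\circ w_\delta)|\leq Cq_z$, with $C$ independent of $\delta$. It remains to prove convergence a.e.

On $\{r_{N'}\circ X_z>0\}$ the mapping $\Xi$ is continuous, and locally it agrees at each point with one of finitely many smooth mappings $\Xi_l$. For a.e.\ $x$ we have $D(\Xi\circ w)(x)=D\Xi_l(w(x))Dw(x)$ for every $l$ with $\Xi_l(w(x))=\Xi(w(x))$, and the same holds for each $w_\delta$. If $\Xi_l(w_\delta(x))=\Xi(w_\delta(x))$ for infinitely many $\delta$, then $\Xi_l(w(x))=\Xi(w(x))$ by continuity. This gives convergence a.e.\ and proves the claim.

Using also \eqref{growth}, we fix $\delta$ so small that $b_\delta$ increases by more than $1/N'$ on every interval of length $\eps_0$, and that
\begin{equation}\label{err3}
\|D(\Xi\circ w_\delta)-Dv_1\|_{L^p}<\eps/4,\qquad|\Phi\circ\hat\pi\circ w_\delta-v_0|<\eps/8 .
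\end{equation}

\emph{Step 5. Making the outer mapping injective.}
Apply Lemma \ref{split} to $\Phi_1$, $\pi$ and the Sobolev mapping $P_z\circ w_\delta$. We obtain an $N'$-balanced diffeomorphism $\Phi_\tau$ with $|\Phi_\tau-\Phi_1\circ\hat\pi|<\eps/8$ on $Q$ and
\begin{equation}\label{err4}
\|D(\Phi_\tau\circ P_z\circ w_\delta)-D(\Xi\circ w_\delta)\|_{L^p}<\eps/4 .
\end{equation}
Set $\Phi'=\Phi_\tau\circ X_z^{-1}$ and $h'=X_z\circ w_\delta$. Since $X_z$ preserves the faces, $(N',\Phi',h')$ is a configuration. Its mapping is $v'=\Phi_\tau\circ P_z\circ w_\delta$, and $\|Dv'-Dv\|_{L^p}<\eps$ by \eqref{err2}, \eqref{err3} and \eqref{err4}.

Let $\Delta'$ be a cube of the $N'$-grid. The box $\hat b_\delta^{-1}(\Delta')$ has sides at most $\eps_0$. So $(h')^{-1}(\Delta')=H_\eta^{-1}(\hat b_\delta^{-1}(\Delta'))$ has diameter less than $\eps$ by \eqref{Hinv}. The set $\Phi'(\Delta')=\Phi_\tau(\Delta')$ lies within $\eps/4$ of $\Phi(\hat\pi(\Delta'))$. The latter set has diameter less than $\eps/8$, because $\hat\pi(\Delta')$ lies in a cube of the $M$-grid. Thus the mesh is less than $\eps$.

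Finally let $x\in(h')^{-1}(\Delta')$ and $y\in\Phi'(\Delta')$. Then $w_\delta(x)\in\Delta'$, so $|y-v_0(x)|<\eps/2$ by the previous paragraph and \eqref{err3}. As $\hat s\circ H_\eta$ preserves the cubes of the $N$-grid, $(x,v_0(x))\in\Sigma$. This proves the assertion about $\Sigma'$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{example}]
By the \emph{sections} of a set $W\subset Q\times\rn$ we mean the sets $\{y:(x,y)\in W\}$ and $\{x:(x,y)\in W\}$. Consider a configuration of mesh less than $\eps$. Since $h$ and $\Phi$ are injective, each nonempty section of $\Sigma$ is a union of sets of diameter less than $\eps$ with a common point. By compactness, all sections of a sufficiently small neighborhood of $\Sigma$ have diameter at most $3\eps$.

Fix exponents $1\leq p_m\nearrow n-1$. A configuration exists by Lemma \ref{refine}(i). Using Proposition \ref{step} we choose inductively configurations of mesh less than $2^{-m}$, with mappings $v_m$ and sets $\Sigma_m$, and compact neighborhoods $W_m$ of $\Sigma_m$ in $Q\times\rn$, such that
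$$
W_{m+1}\subset W_m,\qquad\|Dv_{m+1}-Dv_m\|_{L^{p_m}}<2^{-m},
$$
and all sections of $W_m$ have diameter at most $3\cdot2^{-m}$.

Each $W_m$ projects onto $Q$, and hence so does the compact set $\bigcap W_m$. Every section of this set has at most one point. So it is the graph of a continuous injective mapping $f\colon Q\to\rn$. By invariance of domain, $f$ is a homeomorphism of $(0,1)^n$ onto an open set.

We have $|v_m-f|\leq3\cdot2^{-m}$ a.e., and $(Dv_m)$ is a Cauchy sequence in $L^p$ for each $p<n-1$. Thus $f\in W^{1,p}$ and $v_m\to f$ in $W^{1,p}$ for these $p$. Taking $p=n-2$ we see that $v_m^*\alpha\to f^*\alpha$ in $L^1$. By Lemma \ref{closed} the form $f^*\alpha$ is closed, which means that $\Adj Df=0$.

Suppose that $(f^{-1})_i\in BV(B)$ for a ball $B\subset f((0,1)^n)$. By \eqref{formula}, applied on $f^{-1}(B)$, we get $D(f^{-1})_i=0$ in $B$. Then the open set $f^{-1}(B)$ lies in a hyperplane, which is impossible.
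\end{proof}

\section{H\"older continuous homeomorphisms}

We return to the reductions and the notation of Section \ref{sec:degree}. The area condition will be replaced by a chain rule for the measure $\Adj_{nn}Df$. Such rules were studied in \cite{JS} and \cite{DL}. For H\"older exponents strictly larger than ours, a chain rule on almost every hyperplane is available from the theorem of Gladbach and Olbermann \cite[Theorem 2]{GO}. To reach the endpoint we use a commutator estimate in the style of \cite{CET}. In the $BV$ case we also need Alberti's theorem \cite{Al}: the density of $Df$ with respect to $|Df|$ has rank one almost everywhere with respect to the singular part $|D^sf|$.

\begin{lemma}\label{chain}
Let $f$ be as in Theorem \ref{holder} and assume that $\mu=\Adj_{nn}Df\in\M(\Omega)$. Then for all $\varphi\in C_0^\infty(\Omega)$ and $\zeta\in C_0^\infty(\rn)$,
$$
\lim_{\eps\to0}\int\varphi\,\zeta(G^\eps)J_{G^\eps}\,dx=\int\varphi\,\zeta(G)\,d\mu .
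$$
\end{lemma}

\begin{proof}
Put $\psi_\eps=\varphi\,\zeta(G^\eps)$ and fix an open set $\Omega_0$ with $\supp\varphi\subset\Omega_0\subset\subset\Omega$. Since $\psi_\eps*\rho_\eps\to\varphi\,\zeta(G)$ uniformly, it suffices to show that
$$
I_\eps=\int\psi_\eps\,(J_{G^\eps}-\mu^\eps)\,dx\to0 .
$$

\emph{Case {\rm(ii)}.} We may assume that $p>1$, as $p=1$ is covered by (i). For continuous $v,w\in W^{1,n-2}_{\loc}$ and a test function $\psi$ we have the standard estimate
$$
|\langle\Adj_{nn}Dv-\Adj_{nn}Dw,\psi\rangle|\leq C\int|\nabla\psi|\,|v-w|\,(|Dv|+|Dw|)^{n-2}\,dx .
$$
For smooth mappings it follows by exchanging the coordinate functions one at a time and integrating by parts, and in general by mollification. We apply it to $v=f^\eps$, $w=f(\cdot-h)$ and $\psi=\psi_\eps$, and integrate against $\rho_\eps(h)\,dh$. This gives
$$
|I_\eps|\leq C\int_{\supp\varphi}\int\rho_\eps(x-y)\,F_\eps(x,y)\,dy\,dx,
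$$
where
$$
F_\eps(x,y)=(1+|Df^\eps(x)|)\,|f^\eps(x)-f(y)|\,(|Df^\eps(x)|+|Df(y)|)^{n-2}.
$$

Let $g-1$ be the maximal function of $|Df|\chi_{\Omega_0}$, so that $g\in L^p(\Omega_0)$, and let $g_\eps=\min\{g,\eps^{\gamma-1}\}$. For small $\eps$, a.e.\ $y$ and $x\in\supp\varphi\cap B(y,\eps)$, the usual maximal estimates and the H\"older condition give
$$
1+|Df^\eps(x)|\leq Cg_\eps(y),\qquad|f^\eps(x)-f(y)|\leq C\eps g_\eps(y),\qquad|Df(y)|\leq g(y).
$$
Hence $|I_\eps|\leq C\int_{\Omega_0}\eps g_\eps^2g^{n-2}\,dy$. The integrand tends to zero a.e. Since $n-p\leq2$ and $(1-\gamma)(n-p)=1$, it is at most
$$
\eps\cdot\eps^{(\gamma-1)(n-p)}g^{2-(n-p)}g^{n-2}=g^p .
$$
So $I_\eps\to0$ by dominated convergence.

\emph{Case {\rm(i)}.} Write $Df=\Theta|Df|$ and let $\Theta_1,\Theta_2,\Theta_3$ be the rows of $\Theta$. Definition \ref{def} with $\alpha_3=y_1\,dy_2$ gives
$$
I_\eps=\iint\rho_\eps(x-y)\bigl(f_1^\eps(x)-f_1(y)\bigr)\det\bigl(\nabla\psi_\eps(x),e_3,\Theta_2(y)\bigr)\,dx\,d|Df|(y).
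$$
Therefore $|I_\eps|\leq C\int_{\Omega_0}q_\eps\,d|Df|$, where
$$
q_\eps(y)=\eps^{1/2}\Bigl(1+\max_{l=1,2}\,\sup_{|x-y|<\eps}|\nabla f_l^\eps(x)\times\Theta_2(y)|\Bigr).
$$
The functions $q_\eps$ are uniformly bounded, because $|Df^\eps|\leq C\eps^{-1/2}$. It remains to show that $q_\eps\to0$ almost everywhere with respect to $|Df|$. Write $B=B(y,2\eps)$. For Lebesgue almost every $y$ we have $|Df|(B)=O(\eps^3)$, and so $q_\eps(y)=O(\eps^{1/2})$.

For $|D^sf|$-almost every $y$, the point $y$ is a Lebesgue point of $\Theta$ with respect to $|Df|$, and $\Theta(y)$ has norm one and rank one. For small $\eps$, the Gauss--Green formula and the H\"older condition then give
$$
|Df|(B)\leq2|Df(B)|\leq C\int_{\partial B}|f-f(y)|\,d\haus^2\leq C\eps^{5/2}.
$$
Since $\Theta_l(y)\times\Theta_2(y)=0$, for $|x-y|<\eps$ we obtain
$$
|\nabla f_l^\eps(x)\times\Theta_2(y)|\leq C\eps^{-3}\int_B|\Theta-\Theta(y)|\,d|Df|=o(\eps^{-1/2}).
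$$
Thus $q_\eps(y)\to0$ at these points as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
By Theorem \ref{main} it suffices to show that $\mu=\Adj_{nn}Df\in\M(\Omega)$ implies $(\mathrm A_{nn})$. Let $V=Q'\times(a,b)\subset\subset f(\Omega)$ and $U=f^{-1}(V)$. Take $\zeta\in C_0^\infty(\rn\setminus G(\partial U))$ with $|\zeta|\leq1$. Choose $\varphi\in C_0^\infty(U)$, $0\leq\varphi\leq1$, which equals $1$ near the compact set $\overline U\cap G^{-1}(\supp\zeta)$. For small $\eps$, formula \eqref{change} and the stability of the degree give
$$
\int\varphi\,\zeta(G^\eps)J_{G^\eps}\,dx=\int_U\zeta(G^\eps)J_{G^\eps}\,dx=\int\zeta(z)\deg(G,U,z)\,dz .
$$
By Lemma \ref{chain} the last integral is at most $|\mu|(U)$ in absolute value. We take the supremum over $\zeta$ and use Lemma \ref{cylinder} to get
$$
\int_{Q'}|u(y',b)-u(y',a)|\,dy'\leq|\mu|\bigl(f^{-1}(Q'\times(a,b))\bigr).
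$$
Now put $b=a+h$ and integrate in $a$. For every cube $V_0\subset\subset f(\Omega)$ with sides parallel to the axes and all small $h>0$ we obtain
$$
\int_{V_0}|u(y+he_n)-u(y)|\,dy\leq h\,|\mu|(\Omega).
$$
Hence $D_nu$ is a locally finite measure, and $(\mathrm A_{nn})$ follows from \eqref{coarea}.
\end{proof}

\end{document}
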